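\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\av}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Os}{O^*}

\begin{document}

\title[Large deviations and $5$-sparse Steiner triple systems]{Large deviations and the number \\ of $5$-sparse Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B07. Secondary 05A16, 60C05, 60F10.}
\keywords{large deviations, mitre, Pasch configuration, Poisson approximation, relative entropy, Steiner triple system.}

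\begin{abstract}
We prove that the number of $5$-sparse Steiner triple systems on $n$ points is $((1+O(n^{-c}))e^{-11/4}n)^{n^2/6}$ for some $c>0$. This settles the $5$-sparse case of a counting conjecture of Glock, K\"uhn, Lo and Osthus, whose $4$-sparse case was recently proved by Kwan and Pham. More generally, we bound the joint lower tail of the numbers of Pasch configurations and mitres in a random Steiner triple system, with the rate function of two independent Poisson variables. A local Poisson approximation and a coarse graining lead to a variational problem, which we solve by an entropy inequality.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A basic heuristic of probabilistic combinatorics says that a random structure avoids a family of rare patterns with probability about $e^{-\nu}$, where $\nu$ is the expected number of occurrences. The heuristic is most delicate in the \emph{critical regime}, where $\nu$ is of the same order as the size of the structure. There, a macroscopic change of the structure has a cost of order $\nu$ too, and it may be the cheaper way to avoid the patterns.

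Steiner triple systems provide a prominent example. There are $((1+o(1))e^{-2}n)^{n^2/6}$ such systems on $n$ points \cite{Keevash,LL}. A system is \emph{$r$-sparse} if no $j$ of its triples lie within $j+2$ points, for $2\le j\le r$. Existence was established for $r=4$ in \cite{GGW} and, for $r=5$ and almost all admissible orders, in \cite{Wolfe}. Kwan, Sah, Sawhney and Simkin \cite{KSSS} then proved Erd\H os' conjecture that $r$-sparse systems exist for every $r$ and all large admissible $n$. Glock, K\"uhn, Lo and Osthus \cite{GKLO} conjectured that their number is given by the Poisson heuristic; see also \cite{BW} for $r=4$. The conjectured lower bound is proved in \cite{KSSS}, so the problem lies in the upper bound.

Lower tails in the critical regime have been understood only recently. Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS1,JPPS2,JPPS3} described non-existence probabilities for binomial random sets through the Bethe free energy. Kwan and Pham \cite{KP} studied lower tails at criticality and proved the counting conjecture for $r=4$. They also gave evidence that the conjecture is false in general. One should therefore expect its validity for a given $r$ to depend on the particular configurations involved. In this paper we prove the conjecture for $r=5$, the first case in which two different configurations must be avoided at once.

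Our Poisson approximation step is in the spirit of the work of Hirsch, Otto, Owada and Th\"ale \cite{HOOT} on large nearest neighbor balls in hyperbolic space. They coarse grain the system, replace local counts of rare events by Poisson variables with the help of the Mecke equation, and obtain a relative entropy as the rate. A triple system has no independent regions, and we proceed as follows. First, we carry out the Poisson approximation under an exponentially tilted law, by the Chen--Stein method \cite{Chen}, and we allow the Poisson parameters to be random. Second, we use coarse graining to show that these parameters carry a negligible amount of information. Exposing the triples in random order, as in \cite{LL,Rad}, then yields a variational upper bound. The principle behind such a bound is not new, see \cite{JPPS3,KP}. We give a full proof because we need a packing constraint and a polynomial error term. The main new ingredient is an entropy inequality which solves the variational problem.

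Our lower-tail bound holds at every level below the mean, but we show that it is sharp only for complete avoidance. We make no claim about $r\ge6$.

Section \ref{sec:mod} contains the definitions and the main theorem. In Section \ref{sec:out} we derive the theorem from two results, Propositions \ref{pr:var} and \ref{pr:ent}. Their proofs occupy Sections \ref{sec:var} and \ref{sec:ent}.

\section{Model and main result}
\label{sec:mod}

Let $V=\{1,\dots,n\}$. A \emph{packing} is a set of triples in $V$ such that every pair lies in at most one of them. It is a \emph{Steiner triple system} if every pair lies in exactly one, and it then has $m_n:=n(n-1)/6$ triples. Such systems exist precisely when $n\equiv1,3\pmod 6$, and these $n$ are called \emph{admissible}.

The \emph{Pasch configuration} and the \emph{mitre} are
$$
F_4:=\{xpq,\ xrs,\ ypr,\ yqs\},\qquad F_5:=\{vaa',\ vbb',\ vcc',\ abc,\ a'b'c'\}.
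$$
Thus $F_j$ has $j$ triples on $j+2$ points, and every point lies in at least two triples. We write $N_j(M)$ for the number of copies of $F_j$ in a set $M$ of triples. Every Steiner triple system is $3$-sparse. It is $4$-sparse if and only if $N_4=0$, and $5$-sparse if and only if $N_4=N_5=0$. Indeed, five triples on seven points of a Pasch-free packing have degree sequence $3,2,\dots,2$, which forces a mitre.

The automorphism groups of $F_4$ and $F_5$ have orders $24$ and $12$. We put $\kappa_j:=6/|\mathrm{Aut}(F_j)|$, so that
$$
\kappa_4=\tfrac14,\qquad \kappa_5=\tfrac12 .
$$
The Poisson heuristic treats $N_4$ and $N_5$ as independent Poisson variables with means $\kappa_jn^2/6$. The corresponding relative entropy is expressed through
$$
\varphi(x):=x\log x-x+1,\qquad x\ge0 .
$$

\begin{theorem}[Enumeration and lower tails]
\label{thm:main}
There is $c>0$ such that the following holds as $n\to\infty$ through admissible values.
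\begin{enumerate}
\item[(i)] The number of $5$-sparse Steiner triple systems on $V$ is
$$
\Big(\big(1+O(n^{-c})\big)\,e^{-11/4}\,n\Big)^{n^2/6}.
$$
\item[(ii)] For a uniformly random Steiner triple system on $V$, uniformly in $x_4,x_5\in[0,1]$,
$$
\log\P\Big(N_4\le \frac{x_4n^2}{24},\ N_5\le \frac{x_5n^2}{12}\Big)\le-\frac{n^2}{24}\varphi(x_4)-\frac{n^2}{12}\varphi(x_5)+O(n^{2-c}),
$$
with equality for $x_4=x_5=0$.
\end{enumerate}
\end{theorem}

The theorem of Kwan and Pham \cite{KP} states that there are $((1+o(1))e^{-9/4}n)^{n^2/6}$ systems that are $4$-sparse. Our proof also gives this statement, with $O(n^{-c})$ in place of $o(1)$.

The mitre brings a difficulty which the Pasch configuration does not have. Label the points evenly by $\mathbb Z/3\mathbb Z$ and keep the triples whose labels sum to $1$. These form a third of all triples, they are spread evenly over the pairs, and they contain no mitre. Indeed, adding the three triples through $v$ and subtracting the other two would give $0=1$. So a bounded entropy cost per triple can remove all mitres, and we must show that no strategy of this kind is profitable.

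The only substantial result that we quote is \cite[Theorem 1.3]{KSSS}. For $r\in\{3,4,5\}$ it provides $c_0>0$ such that, for large admissible $n$, the number of $r$-sparse systems on $V$ is at least
\begin{equation}
\label{eq:ksss}
\Big((1-n^{-c_0})\,n\exp\Big(-2-\sum_{4\le j\le r}\kappa_j\Big)\Big)^{n^2/6}.
\end{equation}
In the notation used there, $g=r+2$ and $\kappa_j=\mathrm{erd}_{j+2}/j!$, with $\mathrm{erd}_6=6$ and $\mathrm{erd}_7=60$.

We use the following conventions.
\begin{itemize}
\item[-] The index $j$ ranges over $\{4,5\}$. We set $0^0=1$ and $0\log0=0$.
\item[-] $\av$ is the average over independent uniform points of $V$, and $\av_x$ is the average over the point $x$ alone.
\item[-] $\langle\,\cdot\,\rangle$ is the average over all triples $u$ or over all pairs $e$.
\item[-] Given a parameter $\la\ge1$, the symbol $\Os(x)$ denotes a quantity of absolute value at most $C\la^Cx$, where $C$ is an absolute constant.
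\end{itemize}

\section{Proof outline}
\label{sec:out}

We first relax the requirement that all pairs be covered. Fix $z_4,z_5\in[0,1]$ and $1\le\la\le n/2$. For a set $M$ of triples, let
$$
W(M):=\one\{M\text{ is a packing}\}\Big(\frac\la n\Big)^{|M|}z_4^{N_4(M)}z_5^{N_5(M)},\qquad Z:=\sum_MW(M).
$$
A \emph{profile} is a symmetric function $h\colon V^3\to[0,\infty)$ such that $\av_ch(a,b,c)\le1$ for all $a,b\in V$. Its deficiency, entropy and configuration densities are
$$
\delta(h):=1-\av h,\qquad \Ent(h):=\av[h\log h],\qquad t_j(h):=\av\prod_{abc\in F_j}h(a,b,c).
$$
The proof has two steps. We bound $Z$ by a supremum over profiles, and we show that no profile does appreciably better than the constant $1$.

\begin{proposition}[Variational bound]
\label{pr:var}
With $\delta=\delta(h)$ and the supremum taken over all profiles,
$$
\frac{\log Z}{m_n}\le\sup_h\Big\{(1-\delta)(\log\la-2)-3\delta\log\delta-\Ent(h)-\sum_j(1-z_j)\kappa_jt_j(h)\Big\}+\Os(n^{-1/8}).
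$$
\end{proposition}

\begin{proposition}[Entropy inequality]
\label{pr:ent}
Every profile $h$ satisfies
$$
\tfrac14\big(1-t_4(h)\big)_++\tfrac12\big(1-t_5(h)\big)_+\le\Ent(h)+6\,\delta(h).
$$
\end{proposition}

The main theorem follows quickly from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{pr:var} and \ref{pr:ent} give
$$
\frac{\log Z}{m_n}\le\log\la-2-\sum_j(1-z_j)\kappa_j+\sup_{\delta\in[0,1]}\delta\,(8-\log\la-3\log\delta)+\Os(n^{-1/8}).
$$
The supremum is at most $3e^{5/3}\la^{-1/3}$. Take $\la=n^\varepsilon$ for a small absolute constant $\varepsilon>0$, so that the last two terms are $O(n^{-c})$ for some $0<c<1$. Keeping only the Steiner triple systems in the sum $Z$, we obtain, uniformly in $z_4$ and $z_5$,
\begin{equation}
\label{eq:mgf}
\sum_{M\text{ Steiner}}z_4^{N_4(M)}z_5^{N_5(M)}\le\exp\Big(\frac{n^2}6\Big(\log n-2-\sum_j(1-z_j)\kappa_j\Big)+O(n^{2-c})\Big).
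\end{equation}
We may assume $c\le c_0$. Then (i) follows from \eqref{eq:mgf} with $z_4=z_5=0$ and \eqref{eq:ksss} with $r=5$. Likewise, $z_4=0$, $z_5=1$ and $r=4$ give the $4$-sparse count.

For (ii), put $\nu_j:=\kappa_jn^2/6$ and take $z_j=x_j$. Dividing \eqref{eq:mgf} by \eqref{eq:ksss} with $r=3$ gives
$$
\log\E\big[x_4^{N_4}x_5^{N_5}\big]\le-\sum_j(1-x_j)\nu_j+O(n^{2-c}).
$$
The upper bound follows because $\one\{N_j\le x_j\nu_j\}\le x_j^{N_j}e^{-\nu_jx_j\log x_j}$. Equality at $x_4=x_5=0$ follows from (i) and from \eqref{eq:mgf} with $z_4=z_5=1$.
\end{proof}

\section{Proof of Proposition \ref{pr:var}}
\label{sec:var}

In this section $M$ is a random packing with law $W/Z$. We show that the obstacles to inserting a triple into $M$ behave like independent Bernoulli and Poisson variables with random parameters.

A \emph{site} $S$ is either a pair $e$, or a couple $(u,j)$ where $u$ is a triple. Its \emph{root} is $e$ or $u$, respectively. A \emph{witness} of $e$ is a set $\{u\}$ consisting of one triple $u\supset e$. A witness of $(u,j)$ is a set $\tau$ of $j-1$ triples such that $\tau\cup\{u\}$ is a copy of $F_j$. Let $\cC(S)$ be the set of witnesses of $S$, and let $k(S)$ be their common size. A witness covers every point of the root, and exactly $k(S)$ other points, which we call its \emph{free points}. In particular, $|\cC(S)|$ is of order $n^{k(S)}$.

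For any set $L$ of triples, let $X_S(L)$ be the number of witnesses of $S$ contained in $L$. Put $z_e:=0$ and $z_{(u,j)}:=z_j$. Let $\cS(u)$ consist of $(u,4)$, $(u,5)$ and the three pairs in $u$, and define
$$
f_S:=z_S^{X_S},\qquad w_u:=\prod_{S\in\cS(u)}f_S .
$$
Then $w_u(L)=0$ for $u\in L$, and
\begin{equation}
\label{eq:ins}
W(L\cup\{u\})=\frac\la n\,w_u(L)\,W(L)\qquad\text{for }u\notin L.
\end{equation}
For $\tau\in\cC(S)$ let $\cB(S,\tau):=\bigcup_{u\in\tau}\cS(u)\setminus\{S\}$. The root of every site in $\cB(S,\tau)$ contains a free point of $\tau$. The random parameter of the site $S$ is
\begin{equation}
\label{eq:Lambda}
\La_S:=\Big(\frac\la n\Big)^{k(S)}\sum_{\tau\in\cC(S)}\ \prod_{S'\in\cB(S,\tau)}f_{S'}\ \in[0,3\la^4].
\end{equation}
Finally, for $y\in[0,1]$ we introduce the Bernoulli and Poisson generating functions
$$
G_e(y):=\frac{1+y\La_e}{1+\La_e},\qquad G_{(u,j)}(y):=e^{-(1-y)\La_{(u,j)}},
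$$
and we put $g_S:=G_S(z_S)$. These quantities are evaluated at $M$ unless another argument is shown.

\begin{lemma}[Poisson approximation]
\label{lem:poi}
Let $S_1,\dots,S_l$ be a bounded number of distinct sites, and let $y_1,\dots,y_l\in[0,1]$. Let $H$ be a function of a bounded number of the parameters $\La_S$, whose supremum norm and Lipschitz constant are $\Os(1)$. Then
$$
\E\Big[H\prod_{i\le l}y_i^{X_{S_i}}\Big]=\E\Big[H\prod_{i\le l}G_{S_i}(y_i)\Big]+\Os(1/n).
$$
\end{lemma}

We prepare the proof by describing the effect of inserting a few triples. By \eqref{eq:ins}, every set $\sigma$ of triples satisfies
\begin{equation}
\label{eq:spread}
\P(\sigma\subseteq M)\le(\la/n)^{|\sigma|}.
\end{equation}
For $2\le i<j$, any $i$ triples of $F_j$ cover at least $i+3$ points. In particular, no proper subset of a copy of $F_4$ or $F_5$ is itself such a copy. It also follows that a set $\sigma$ with $2\le|\sigma|<j$ lies in $O(n^{j-1-|\sigma|})$ copies of $F_j$. Hence
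\begin{equation}
\label{eq:sparse}
\sum_{F\supseteq\sigma}(\la/n)^{|F\setminus\sigma|}=\Os(1/n)\qquad\text{if }2\le|\sigma|<j,
\end{equation}
where the sum runs over the copies $F$ of $F_j$.

\begin{lemma}[Insertion]
\label{lem:ins}
Let $S$ be a site and let $\tau$ be a fixed set of at most four triples.
\begin{enumerate}
\item[(i)] With probability $1-\Os(1/n)$, we have $\tau\cap M=\emptyset$ and $X_S(M\cup\tau)=X_S(M)+X_S(\tau)$.
\item[(ii)] $\E|\La_S(M\cup\tau)-\La_S(M)|=\Os(1/n)$.
\item[(iii)] If $\tau\in\cC(S)$, then $W(M\cup\tau)=W(M)\prod_{u\in\tau}\frac\la nw_u(M)$ with probability $1-\Os(1/n)$.
\item[(iv)] For each site $S'\ne S$, all but an $O(1/n)$ fraction of the witnesses $\tau'\in\cC(S)$ satisfy $X_{S'}(\tau')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:spread} we may assume that $\tau\cap M=\emptyset$. Suppose that a witness $\tau'$ of $S$ lies in $M\cup\tau$, but neither in $M$ nor in $\tau$. Then $S=(u,j)$ for some $u$ and $j$. The set $\sigma:=(\tau'\cap\tau)\cup\{u\}$ satisfies $2\le|\sigma|<j$, and the copy $F:=\tau'\cup\{u\}$ satisfies $F\setminus\sigma\subseteq M$. There are $O(1)$ choices of $\sigma$, so \eqref{eq:spread} and \eqref{eq:sparse} apply.

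(ii) All but an $O(1/n)$ fraction of the $\tau'\in\cC(S)$ have no free point covered by $\tau$. For such $\tau'$, every $S'\in\cB(S,\tau')$ has $X_{S'}(\tau)=0$. By (i), the corresponding term of \eqref{eq:Lambda} is unchanged with probability $1-\Os(1/n)$.

(iii) Assume again that $\tau\cap M=\emptyset$. If $M\cup\tau$ is not a packing, both sides vanish. Otherwise the identity can fail only if some copy $F\subseteq M\cup\tau$ of $F_4$ or $F_5$ has at least two triples in $\tau$. Since $F\not\subseteq\tau$, we can apply \eqref{eq:spread} and \eqref{eq:sparse} with $\sigma=F\cap\tau$.

(iv) If the root of $S'$ has a point outside the root of $S$, only an $O(1/n)$ fraction of the $\tau'$ cover that point. Otherwise $S=(u,j)$ and $S'\in\cS(u)$. Then $X_{S'}(\tau')=0$ for all $\tau'$, because no triple of $\tau'$ contains a pair in $u$, and neither of $F_4$, $F_5$ contains the other.
\end{proof}

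\begin{proof}[Proof of Lemma \ref{lem:poi}]
Fix a site $S$ and abbreviate $X=X_S$ and $\La=\La_S$. Call a function $K$ on sets of triples \emph{stable} if $K=\Os(1)$ and $\E|K(M\cup\tau)-K(M)|=\Os(1/n)$, where $\tau$ is uniform in $\cC(S)$ and independent of $M$. We claim that, for stable $K$ and $y\in[0,1]$,
\begin{equation}
\label{eq:one}
\E\big[(y^X-G_S(y))K\big]=\Os(1/n).
\end{equation}
This proves the lemma, since we can replace $y_i^{X_{S_i}}$ by $G_{S_i}(y_i)$ for one $i$ at a time. At each step the product of the other factors is stable for $S=S_i$, by parts (i), (ii) and (iv) of Lemma \ref{lem:ins}.

The role of the Mecke equation is played by the following discrete Georgii--Nguyen--Zessin identity. For any function $\chi$ with values in $[0,1]$, expanding $X=\sum_\tau\one\{\tau\subseteq M\}$ gives
$$
\E[X\chi(X)K]=\sum_{\tau\in\cC(S)}\E\Big[\one\{\tau\cap M=\emptyset\}\frac{W(M\cup\tau)}{W(M)}\,\chi\big(X(M\cup\tau)\big)K(M\cup\tau)\Big].
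$$
On $\{\tau\cap M=\emptyset\}$ the ratio of weights is at most $(\la/n)^{k(S)}$. Hence parts (i) and (iii) of Lemma \ref{lem:ins} and the stability of $K$ yield
\begin{equation}
\label{eq:stein}
\E[X\chi(X)K]=\E[\iota\,\La\,\chi(X+1)K]+\Os(1/n),
\end{equation}
where $\iota=f_S$ if $S$ is a pair, and $\iota=1$ otherwise.

If $S$ is a pair, then $X\in\{0,1\}$ and $f_S=1-X$. Apply \eqref{eq:stein} with $\chi=1$ to the stable function $K/(1+\La)$. This gives $\E[XK]=\E[\La K/(1+\La)]+\Os(1/n)$, and \eqref{eq:one} follows from $y^X=1-(1-y)X$.

If $S=(u,j)$, let $\Phi(s):=\E[s^Xe^{-(s-y)\La}K]$ for $s\in[y,1]$. Then
$$
\Phi'(s)=\E\big[(Xs^{X-1}-\La s^X)\,e^{-(s-y)\La}K\big]=\Os(1/n),
$$
by \eqref{eq:stein} with $\chi(i)=s^{i-1}$ for $i\ge1$ and the stable function $e^{-(s-y)\La}K$. The left side of \eqref{eq:one} equals $\Phi(y)-\Phi(1)$, which finishes the proof.
\end{proof}

A second moment computation now shows that the parameters nearly solve a closed system of equations. These are belief propagation equations, as in \cite{JPPS2}. For an earlier derivation of mean-field equations by Stein's method, see \cite{Chatterjee}.

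\begin{lemma}[Self-consistency]
\label{lem:bp}
Let $\La'_S$ be obtained from \eqref{eq:Lambda} by replacing $f_{S'}$ with $g_{S'}$ for all $S'$ in some prescribed set of sites. Then $\E[(\La_S-\La'_S)^2]=\Os(1/n)$.
\end{lemma}

\begin{proof}
Expand the square as a sum over $\tau,\tau'\in\cC(S)$. For all but an $O(1/n)$ fraction of the terms, $\tau$ and $\tau'$ have no common free point, so that $\cB(S,\tau)$ and $\cB(S,\tau')$ are disjoint. Such a term is a signed sum of four products. By Lemma \ref{lem:poi}, each of them has expectation $\E\prod_{S'\in\cB(S,\tau)\cup\cB(S,\tau')}g_{S'}+\Os(1/n)$, and the main terms cancel.
\end{proof}

Next, we show that a coarse description of $M$ nearly determines all parameters.

\begin{lemma}[Coarse graining]
\label{lem:cg}
There are a random variable $R$ independent of $M$, and a statistic $\cD=\cD(R,M)$ with at most $\exp(O(n^{3/2}\log n))$ values for each $R$, with the following property. For suitable functions $\hat\La_S\ge0$ of $(R,\cD)$, and for all $u$, $j$ and $e$,
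$$
\E\big[|\hat\La_{(u,j)}-\La_{(u,j)}|\,\big|\,M\big]=\Os(n^{-1/8}),\qquad \E|\hat\La_e-\La_e|=\Os(n^{-1/8}).
$$
\end{lemma}

\begin{proof}
Put $l:=\lceil n^{1/4}\rceil$. Let $R$ consist of independent uniform $4$-subsets $R_1,\dots,R_l,R'_1,\dots,R'_l$ of $V$. Let $\cD$ record $X_S(M)$ for every site whose root has at most one point outside the union of these sets. There are $O(l^2n)$ such sites and $X_S=O(n^4)$, which bounds the number of values.

For a witness $\tau$ with set of free points $U$, define
$$
\pi(\tau):=\frac{\#\{i\le l: U\subseteq R_i\}}{l\,\P(U\subseteq R_1)},
$$
and define $\pi'(\tau)$ in the same way from the sets $R'_i$. Both have mean $1$.

Let $\hat\La_{(u,j)}$ be the sum \eqref{eq:Lambda} with the term of $\tau$ multiplied by $\pi(\tau)$. It is a function of $(R,\cD)$, since each triple of $\tau$ has at most one point in $u$. Given $M$, it is an average of $l$ independent variables of size $\Os(1)$ with mean $\La_{(u,j)}$. The first estimate follows.

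For a pair $e$, consider
$$
\La'_e:=\frac\la n\sum_{u\supset e}g_{(u,4)}\,g_{(u,5)}\prod_{e'\subset u,\ e'\ne e}f_{e'} .
$$
By Lemma \ref{lem:bp}, $\E|\La'_e-\La_e|=\Os(n^{-1/2})$. Multiply the term of $u$ by $\pi'(\{u\})$. As before, this causes an error $\Os(l^{-1/2})$ in mean. Then replace $g_{(u,j)}$ by $\exp(-(1-z_j)\hat\La_{(u,j)})$. This causes another error $\Os(l^{-1/2})$ in mean, because $\pi'$ is independent of $(M,R_1,\dots,R_l)$. The result is a function of $(R,\cD)$, and we take it as $\hat\La_e$.
\end{proof}

We can now turn the local approximation into a bound on the exponential scale.

\begin{proof}[Proof of Proposition \ref{pr:var}]
\emph{Step 1: exposure in random order.} Give the triples independent uniform times $\theta_u\in[0,1]$, independently of $(M,R)$, and let $M_u:=\{u'\in M:\theta_{u'}<\theta_u\}$. Define
$$
\xi_u(\theta):=\prod_{e\subset u}\frac1{1+(1-\theta)\La_e}\prod_j\exp\big(-(1-z_j)(1-\theta^{j-1})\La_{(u,j)}\big)\in(0,1].
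$$
Let $\hat\xi_u(\theta)$ be the same expression with $\hat\La$ in place of $\La$. Fix the times, $R$, and a value $D$ of $\cD$. Build a random set $L$ by going through the triples in order of time, and including $u$ with probability $\frac\la nw_u(L_u)\hat\xi_u(\theta_u)$, where $L_u$ is the set built so far. Let $Q_D$ be the law of $L$.

The sum $\sum_LQ_{\cD(R,L)}(L)$ is at most the number of values of $\cD$. Jensen's inequality therefore gives
$$
\E\log\frac{Q_{\cD(R,M)}(M)}{W(M)/Z}\le O(n^{3/2}\log n).
$$
By \eqref{eq:ins}, $W(M)=\prod_{u\in M}\frac\la nw_u(M_u)$. Since $-\log(1-q)\le q+q^2$ for $0\le q\le1/2$, we obtain
$$
\log Z\le\frac\la n\sum_u\E\big[w_u(M_u)\hat\xi_u(\theta_u)\big]-\E\sum_{u\in M}\log\hat\xi_u(\theta_u)+\Os(n^{3/2}\log n).
$$
Both $\xi_u$ and $\log\xi_u$ are $1$-Lipschitz in each parameter. By Lemma \ref{lem:cg}, we may replace $\hat\xi_u$ by $\xi_u$ at a total cost of $\Os(n^{2-1/8})$. For the sum over $u\in M$, this uses the conditional estimate for the sites $(u,j)$, and the fact that each pair lies in at most one triple of $M$.

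\medskip
\emph{Step 2: evaluation of the two sums.} Put
$$
h_u:=\la\prod_{S\in\cS(u)}g_S\in(0,\la].
$$
We claim that, with probability $1-\Os(1/n)$, we have $u\notin M$ and the witnesses in $M$ of the five sites in $\cS(u)$ are pairwise disjoint. Indeed, if $u\notin M$, only witnesses of $(u,4)$ and $(u,5)$ can intersect. Of two distinct such witnesses $\tau,\tau'$, neither contains the other. The claim follows by summing \eqref{eq:spread} for $\tau\cup\tau'$, first over $\tau'$ by \eqref{eq:sparse} with $\sigma=(\tau\cap\tau')\cup\{u\}$, and then over $\tau$.

On this event,
$$
\E\big[w_u(M_u)\,\big|\,M,\ \theta_u=\theta\big]=\prod_{e\subset u}(1-\theta)^{X_e}\prod_j\big(1-(1-z_j)\theta^{j-1}\big)^{X_{(u,j)}}.
$$
The factor $\xi_u$ was chosen so that
$$
\la\,\xi_u(\theta)\prod_{e\subset u}G_e(1-\theta)\prod_jG_{(u,j)}\big(1-(1-z_j)\theta^{j-1}\big)=h_u .
$$
Hence Lemma \ref{lem:poi} gives $\la\,\E[w_u(M_u)\xi_u(\theta_u)]=\E h_u+\Os(1/n)$.

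For the second sum, let $\ell_e:=\int_0^1\log(1+s\La_e)\,ds$ and
$$
H_u:=-\int_0^1\log\xi_u(\theta)\,d\theta=\sum_{e\subset u}\ell_e+\sum_j(1-z_j)\Big(1-\frac1j\Big)\La_{(u,j)} .
$$
By \eqref{eq:ins}, Lemma \ref{lem:ins}(ii) and Lemma \ref{lem:poi},
$$
n\,\E\big[\one\{u\in M\}H_u\big]=\la\,\E\big[w_u(M)H_u(M\cup\{u\})\big]=\E[h_uH_u]+\Os(1/n).
$$
There are $(n-2)m_n$ triples, and so
\begin{equation}
\label{eq:bethe}
\frac{\log Z}{m_n}\le\E\big\langle h_u(1+H_u)\big\rangle+\Os(n^{-1/8}).
\end{equation}

\medskip
\emph{Step 3: identification of the functional.} Write $Y\approx Y'$ if $\E|Y-Y'|=\Os(n^{-1/2})$. We view $h$ as a symmetric function on $V^3$ that vanishes when two arguments coincide, and we define $\Ent(h)$ and $t_j(h)$ as for profiles. Lemma \ref{lem:bp}, with all sites replaced, gives
$$
d_e:=\frac1n\sum_{u\supset e}h_u\approx g_e\La_e=1-g_e,\qquad \La_{(u,j)}\approx\frac1{n^{j-1}}\sum_{\tau\in\cC(u,j)}\prod_{u'\in\tau}h_{u'} .
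$$
Put $\gamma:=\langle g_e\rangle$. The first relation gives $\langle h_u\rangle\approx1-\gamma$. A copy of $F_j$ arises from $j$ couples $(u,\tau)$ and from $6/\kappa_j$ embeddings, so the second gives $\langle h_u\La_{(u,j)}\rangle\approx j\kappa_jt_j(h)$. Moreover, $(1-g_e)\ell_e=-\log g_e-(1-g_e)$. It follows that
$$
\big\langle h_u(1+H_u)\big\rangle\approx-2(1-\gamma)-3\langle\log g_e\rangle+\sum_j(1-z_j)(j-1)\kappa_jt_j(h).
$$
Taking logarithms in the definition of $h_u$, we also find
$$
\Ent(h)\approx(1-\gamma)\log\la+3\big\langle(1-g_e)\log g_e\big\rangle-\sum_j(1-z_j)j\kappa_jt_j(h).
$$
Together, these two relations give
\begin{equation}
\label{eq:id}
\big\langle h_u(1+H_u)\big\rangle\approx(1-\gamma)(\log\la-2)-3\langle g_e\log g_e\rangle-\Ent(h)-\sum_j(1-z_j)\kappa_jt_j(h).
\end{equation}
By convexity, $\langle g_e\log g_e\rangle\ge\gamma\log\gamma$.

It remains to pass from $h$ to a profile. Let $b_u:=\max\{1,\max_{e\subset u}d_e\}$ and $\tilde h_u:=h_u/b_u$. Then $\tilde h$ is a profile. Since $d_e\approx1-g_e\le1$, we have $b_u\approx1$. Hence $t_j(\tilde h)\approx t_j(h)$, $\Ent(\tilde h)\approx\Ent(h)$ and $\delta(\tilde h)\approx\gamma$. The function $x\log x$ is $\frac12$-H\"older on $[0,1]$, so replacing $\gamma\log\gamma$ by $\delta(\tilde h)\log\delta(\tilde h)$ costs $\Os(n^{-1/4})$ in mean. The proposition now follows from \eqref{eq:bethe} and \eqref{eq:id}.
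\end{proof}

\section{Proof of Proposition \ref{pr:ent}}
\label{sec:ent}

Fix a profile $h$, and write $\delta=\delta(h)$ and $t_j=t_j(h)$. We control both densities through the kernel
$$
\mu(p,q;r,s):=\av_x\big[h(x,p,q)\,h(x,r,s)\big].
$$
When $\delta=0$, the data processing inequality gives $\av[\mu\log\mu]\le\Ent(h)$. We need more, and we gain it on the set $\{\mu<1\}$. For $X\ge0$ define
$$
\psi(X):=\max\big\{X\log X,\ \tfrac12X\log X\big\}-\tfrac12(X-1).
$$

\begin{lemma}[Entropy of the kernel]
\label{lem:kernel}
We have $\av\psi(\mu)\le\Ent(h)+2\delta$.
\end{lemma}

We share $\psi$ between the two configurations by writing $\psi=\frac14A+\frac12B$, where
$$
A(X):=\begin{cases}\frac12(X-1)^2&\text{if }X\le3,\\ 2X-4&\text{if }X\ge3,\end{cases}\qquad\qquad B:=2\psi-\tfrac12A.
$$

\begin{lemma}[Pointwise inequalities]
\label{lem:point}
The functions $A$ and $B$ are non-negative, $B$ is convex, and $B(0)=3/4$. Moreover, for all $X_1,X_2,X_3\ge0$,
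\begin{align}
\sum_{i\le3}A(X_i)+\sum_{i<i'\le3}(X_i-1)(X_{i'}-1)&\ge0,\label{eq:A}\\
B(X_1)+B(X_2)+2(X_1-1)(X_2-1)&\ge0.\label{eq:B}
\end{align}
\end{lemma}

We first show how these lemmas imply the proposition.

\begin{proof}[Proof of Proposition \ref{pr:ent}]
Let $d(p,q):=\av_rh(p,q,r)$. This function takes values in $[0,1]$ and has mean $1-\delta$. Consequently,
\begin{equation}
\label{eq:mean}
\av\mu=\av[d(x,p)\,d(x,r)]\ge1-2\delta .
\end{equation}

For the Pasch configuration we use the three ways of pairing four points. Put
$$
X_1=\mu(p,q;r,s),\qquad X_2=\mu(p,r;q,s),\qquad X_3=\mu(p,s;q,r).
$$
These variables have the same distribution, and the product of any two has mean $t_4$. Averaging \eqref{eq:A} gives $\av A(\mu)+t_4-2\av\mu+1\ge0$. By \eqref{eq:mean},
\begin{equation}
\label{eq:pasch}
1-t_4\le\av A(\mu)+4\delta .
\end{equation}

For the mitre we average over $a$ in the triples $vaa'$ and $abc$, and over $b',c'$ in the other three. This gives $t_5=\av[\mu(v,a';b,c)\,\rho]$, where
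$$
\rho:=\av_{b',c'}\big[h(v,b,b')\,h(v,c,c')\,h(a',b',c')\big]=\av_{b'}\big[h(v,b,b')\,\mu(v,c;a',b')\big].
$$
The first expression shows that $\av\rho=\av[d(v,b')\,d(v,c')\,d(b',c')]\ge1-3\delta$. The second exhibits $\rho$ as an average of values of $\mu$ and of the value $0$, the latter with weight $1-d(v,b)$. By Jensen's inequality,
$$
B(\rho)\le\av_{b'}\big[h(v,b,b')\,B(\mu(v,c;a',b'))\big]+(1-d(v,b))\,B(0).
$$
We average over $b$ first, using $\av_bh(v,b,b')\le1$ and $B\ge0$, and obtain $\av B(\rho)\le\av B(\mu)+\frac34\delta$. Averaging \eqref{eq:B} with $X_1=\mu(v,a';b,c)$ and $X_2=\rho$ now yields
\begin{equation}
\label{eq:mitre}
1-t_5\le\tfrac12\av B(\mu)+\tfrac12\av B(\rho)+(1-\av\mu)+(1-\av\rho)\le\av B(\mu)+6\delta .
\end{equation}

The right sides of \eqref{eq:pasch} and \eqref{eq:mitre} are non-negative. Therefore, by Lemma \ref{lem:kernel},
$$
\tfrac14(1-t_4)_++\tfrac12(1-t_5)_+\le\av\psi(\mu)+4\delta\le\Ent(h)+6\delta .\qedhere
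$$
\end{proof}

The two lemmas remain to be proved.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Fix $p,q,r,s$, and let $U:=h(x,p,q)$ and $U':=h(x,r,s)$, so that $\mu=\av_x[UU']$. We claim that
\begin{equation}
\label{eq:max}
\tfrac12\,\av_x\big[UU'\log(UU')\big]\ge\max\big\{\mu\log\mu,\ \tfrac12\mu\log\mu\big\}.
\end{equation}
Both sides vanish if $\mu=0$, so let $\mu>0$. The bound by $\frac12\mu\log\mu$ is Jensen's inequality. For the other bound, the log-sum inequality and $\av_xU'\le1$ give
$$
\av_x[UU'\log U]\ge\mu\log\frac{\mu}{\av_xU'}\ge\mu\log\mu .
$$
Adding the same estimate with $U$ and $U'$ exchanged proves \eqref{eq:max}.

Now average over $p,q,r,s$. Let $\bar d(x):=\av_{r,s}h(x,r,s)$, which lies in $[0,1]$ and has mean $1-\delta$. Since $h\log h\ge-1/e$, the left side of \eqref{eq:max} has mean
$$
\av\big[\bar d(x)\,h(x,p,q)\log h(x,p,q)\big]\le\Ent(h)+\delta/e .
$$
Finally, $\frac12\av[1-\mu]\le\delta$ by \eqref{eq:mean}.
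\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Clearly $A\ge0$. For $p\in[0,1]$ and $y\ge0$,
$$
B(1-p)=\varphi(1-p)-\tfrac14p^2,\qquad B(1+y)=2\varphi(1+y)+y-\tfrac12A(1+y).
$$
In particular, $B(0)=3/4$ and $B(1)=0$. On the intervals $(0,1)$, $(1,3)$ and $(3,\infty)$, the second derivative $B''(X)$ equals $1/X-1/2$, $2/X-1/2$ and $2/X$, respectively, so it is positive. The derivative $B'$ is continuous at $3$, and it jumps from $0$ to $1$ at $X=1$. Hence $B$ is convex and non-negative.

If all $X_i\le3$, the left side of \eqref{eq:A} equals $\frac12(X_1+X_2+X_3-3)^2$. For $X_1\ge3$, its derivative in $X_1$ is $X_2+X_3\ge0$, and similarly for the other variables. This proves \eqref{eq:A}.

For \eqref{eq:B}, we only need to consider $X_1=1-p$ and $X_2=1+y$ with $p\in[0,1]$ and $y\ge0$. When $y\ge2$, the derivative of the left side in $y$ is $2\log(1+y)-2p>0$. So we may assume that $y\le2$. Then
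$$
\frac{\varphi(1+y)}{y^2}=\int_0^1\frac{1-s}{1+sy}\,ds\ge\frac{\varphi(3)}4=\frac{3\log3-2}4>\frac5{16},
$$
and hence $B(1+y)\ge y+\frac38y^2$. Next, the power series $\varphi(1-p)=\sum_{k\ge2}p^k/(k(k-1))$ gives
$$
B(1-p)\ge\sum_{k=2}^{12}c_kp^k,\qquad\text{where }c_2=\tfrac14\text{ and }c_k=\frac1{k(k-1)}\text{ for }k\ge3 .
$$
Here $\sum c_k=\frac23$ and $\sum kc_k=\frac12+\sum_{i=2}^{11}\frac1i<2.52<4\cdot\frac23$. By the weighted inequality of arithmetic and geometric means, $B(1-p)\ge\frac23p^4$. Since $\frac23p^4+\frac38y^2\ge p^2y$, we conclude that
$$
B(1-p)+B(1+y)-2py\ge p^2y+y-2py=(1-p)^2y\ge0 .\qedhere
$$
\end{proof}

\end{document}
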